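\documentclass[a4paper,onecolumn,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage{amsmath,amssymb,bm,hyperref}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{The sign of the energy density in quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac's equation selects a non-relativistic energy density that can be negative even for a free particle. Stepanyan and Allahverdyan, who showed this, conjectured that no normalizable state avoids the negativity. We disprove the conjecture: a spinor made of two Gaussian wave-packets has a strictly positive energy density at all positions and times. Under a mild moment condition, strict positivity requires entanglement between spin and coordinate. This follows from a sum rule: for every unentangled wave-packet without vortices, the local energy per particle at $\bm r$, averaged over $|t|<T$, approaches $-mr^2/2T^2$ on large scales. For Dirac's equation itself we construct wave-packets whose local energy per particle is everywhere and always arbitrarily close to a prescribed value above $mc^2$. We also find the exact minimum of the total energy density for positive-energy states of bounded momentum. It is negative however slow the particle is.
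\end{abstract}

\maketitle

\section{Introduction}

Kinetic energy is a positive operator, but its distribution in space need not be positive. Whether it is depends on the definition of the energy density, and many definitions exist \cite{cohen}. Stepanyan and Allahverdyan \cite{sa} chose among them by taking the non-relativistic limit of Dirac's energy-momentum tensor. Dirac's energy density $\varrho$ then splits into the rest energy and a non-relativistic part $\rho$, which is given by the Terletsky-Margenau-Hill quasiprobability \cite{mh}.

The price of this choice is that $\rho$ takes negative values for a free particle. Ref.~\cite{sa} left two questions about this. First, is the negativity unavoidable? It was conjectured there that every normalizable state has $\rho<0$ at some position and time. Second, does the rest energy always keep $\varrho$ positive? Arguments for this were given, except at points where both the wave function and its gradient vanish.

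We answer both questions in the negative. There is a normalizable pure state of the spin-$\frac12$ particle with $\rho>0$ everywhere and at all times. Its spin components are Gaussian wave-packets that focus at different moments, so that each one covers the negative region of the other.

This state entangles spin and coordinate, and we show that strict positivity is impossible otherwise. If a scalar wave function has no vortices far from the origin of space-time, its phase is universal on large scales, even where the particle is almost never found. As a result, its local energy per particle is unbounded from below. For such states the conjecture therefore holds in a stronger form.

We then turn to Dirac's equation without expanding in $1/c$. Strict positivity of the energy in excess of the rest energy is possible there as well. On the other hand, $\varrho$ can be negative for arbitrarily slow particles, and we find its exact minimum.

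The plan is the following. Section \ref{problem} fixes the notation and recalls earlier work. Section \ref{positive} gives the counterexample. Section \ref{factor} derives the sum rule for factorized states. Section \ref{dirac} deals with Dirac's equation. The last section summarizes and states what remains open.

Three technical steps are placed in appendices. Appendix \ref{apA} finds the phase along the rays on which the particle escapes. Appendix \ref{apB} proves the property of analytic functions that extends this phase to all of space-time. Appendix \ref{apC} proves a uniform inequality for oscillatory integrals.

\section{Problem definition}
\label{problem}

We consider free motion. Dirac's energy density and its non-relativistic limit are \cite{sa}
\begin{align}
\varrho&=\Re[\psi^\dagger{\cal H}\psi]=mc^2\psi^\dagger\psi+\rho+{\cal O}(c^{-2}),
& {\cal H}&=mc^2\beta-i\hbar c\,\bm\alpha\cdot\bm\nabla,
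\label{varrho}\\
\rho&=\Re[\phi^\dagger H\phi], & H&=-\frac{\hbar^2}{2m}\Delta .
\label{rho}
\end{align}
Here the bispinor $\psi$ solves $i\hbar\dot\psi={\cal H}\psi$, with $\beta$ and $\bm\alpha$ in the standard representation. The two-component spinor $\phi$ solves $i\hbar\dot\phi=H\phi$. We write $n=\phi^\dagger\phi$ and call ${\cal E}=\rho/n$ the local energy per particle. A state is factorized if $\phi$ is a constant spinor times a scalar function.

The following is known about the sign of these quantities.

$\bullet$ ${\cal E}$ is the real part of the weak value of energy and can lie outside the spectrum of $H$. This is studied in connection with backflow and superoscillations \cite{berry,jordan}.

$\bullet$ Some non-normalizable states have $\rho\geq0$ at all times, while every scalar Gaussian wave-packet has $\rho<0$ somewhere \cite{sa}. The conjecture of Ref.~\cite{sa} is that no normalizable state satisfies
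\begin{equation}
\rho(\bm r,t)\geq0\quad\text{for all }\bm r\text{ and all }-\infty<t<\infty .
\label{conj}
\end{equation}

$\bullet$ Quantum inequalities bound space- or time-averaged energy densities from below \cite{efv}. They do not decide whether a negative value has to occur.

$\bullet$ Vollick \cite{vollick} showed that $\varrho$ is unbounded from below for superpositions of two ultrarelativistic plane waves.

In sections \ref{positive} and \ref{factor} we set $\hbar=2m=1$, so that $i\dot\phi=-\Delta\phi$.

\section{A wave-packet with positive energy density}
\label{positive}

The Gaussian solution in three dimensions and its energy density are
\begin{equation}
g(\bm r,t)=\frac{e^{-r^2/[4(1+it)]}}{(1+it)^{3/2}},\qquad
\rho_g(\bm r,t)=\frac{e^{-s/(1+t^2)}}{2(1+t^2)^{5/2}}\Big[3+\frac{t^2-1}{t^2+1}\,s\Big],
\label{gauss}
\end{equation}
where $s=r^2/2$. Thus $\rho_g$ is negative in the tails during $|t|<1$. Consider the normalized spinor
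\begin{equation}
\phi(\bm r,t)=N\begin{pmatrix}g(\bm r,t-1)\\ g(\bm r,t+1)\end{pmatrix},\qquad N^{-2}=2(2\pi)^{3/2}.
\label{example}
\end{equation}

\emph{The state (\ref{example}) has $\rho(\bm r,t)>0$ for all $\bm r$ and $t$. Hence the conjecture of Ref.~\cite{sa} is false.}

To prove this, note that $\rho=N^2[\rho_g(\bm r,t-1)+\rho_g(\bm r,t+1)]$ is even in $t$, so we may take $t\geq0$. Put
\[
A=1+(t-1)^2,\quad B=1+(t+1)^2,\quad \lambda=B/A,\quad y=s/A,\quad w=t(2-t)y .
\]
Eq.~(\ref{gauss}) gives
\begin{equation}
F\equiv 2N^{-2}B^{5/2}e^{s/B}\rho=3+\frac{t(2+t)}{\lambda}\,y-\lambda^{5/2}(w-3)\,e^{-(1-1/\lambda)y}.
\label{F}
\end{equation}
This is positive for $w\leq3$.

Now let $w>3$, which requires $0<t<2$. Define $z=4/(4+2t-t^3)$. Since $2t-t^3\leq\frac43\sqrt{2/3}<\frac43$, we have $z>3/4$. The identities
\[
B-A=4t,\qquad (2-t)B=4+2t-t^3,\qquad (2+t)A=4-2t+t^3
\]
turn (\ref{F}) into
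\begin{equation}
F=3+(2z-1)w-\lambda^{5/2}(w-3)e^{-zw}\;\geq\;6z-\frac{\lambda^{5/2}}{z}\,e^{-1-3z}.
\end{equation}
For the inequality we used $w>3$ in the second term and maximized $(w-3)e^{-zw}$ over $w$. Finally, $t^2+2\geq2\sqrt2\,t$ gives $\lambda\leq(1+\sqrt2)^2$. Therefore
\begin{equation}
\lambda^{5/2}\leq41+29\sqrt2<83<\tfrac{27}{8}\,e^{13/4}<6z^2e^{1+3z},
\end{equation}
and $F>0$.

All moments of coordinate and momentum are finite in the state (\ref{example}). The holographic energy of Ref.~\cite{sa}, which is proportional to $\bm\nabla\phi^\dagger\cdot\bm\sigma\times\bm\nabla\phi$, vanishes for it because all gradients are radial. So including that energy does not change the conclusion. The same $\rho$ also describes a spinless particle in the equal mixture of the two Gaussians.

\section{Negativity for factorized states}
\label{factor}

\subsection{Sum rule for the local energy}

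In this section $\phi$ is a normalized scalar solution in any dimension $d\geq1$:
\begin{equation}
\phi(\bm r,t)=\int\frac{\d^dk}{(2\pi)^{d/2}}\,\hat\phi(\bm k)\,e^{i\bm k\cdot\bm r-ik^2t}.
\label{fourier}
\end{equation}
We assume
\begin{equation}
\int\d^dk\,(1+k^2)|\hat\phi|<\infty,\qquad \int\d^dk\,k^4|\hat\phi|^2<\infty .
\label{reg}
\end{equation}
The first condition makes $\rho$ a continuous function. For $d\leq3$ both follow from $\langle H^4\rangle<\infty$. No decay in space is assumed beyond normalizability. Let ${\cal K}=\{\bm k:\hat\phi(\bm k)\neq0\}$.

We say that $\phi$ has \emph{no distant vortices} if, outside some ball in space-time, it is a real function times a continuously differentiable phase factor $e^{i\Theta}$. This holds whenever the zeros of $\phi$ form a bounded (or empty) set. It also allows for nodal surfaces across which $\phi$ changes sign. Outside the ball,
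\begin{equation}
\rho=-n\dot\Theta,\qquad \bm j\equiv2\Im[\phi^*\bm\nabla\phi]=2n\bm\nabla\Theta ,
\label{madelung}
\end{equation}
and we extend ${\cal E}$ to the zeros by ${\cal E}=-\dot\Theta$.

For $d\geq2$ the exterior of the ball is simply connected, so $\Theta$ is single-valued. For $d=1$ we cut the exterior along a half-line in $t=0$. The constant jump of $\Theta$ across the cut drops out of all limits below.

Convergence in measure will mean that, in each bounded region and for each $\delta>0$, the volume of the set where the error exceeds $\delta$ tends to zero.

\emph{If $\phi$ satisfies (\ref{reg}) and has no distant vortices, then for $R\to\infty$
\begin{equation}
\frac1R\,\Theta(R\bm r,Rt)\to\frac{r^2}{4t}
\label{phase}
\end{equation}
in measure on all of space-time. Consequently, in ordinary units and in measure with respect to $(\bm r,T)$,}
\begin{equation}
\frac1{2RT}\int_{-RT}^{RT}\d t\;{\cal E}(R\bm r,t)\;\to\;-\frac{mr^2}{2T^2}.
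\label{sum}
\end{equation}

The limit is minus the classical kinetic energy for the velocity $\bm r/T$, whatever the state. This does not conflict with $\langle H\rangle>0$, because the average in (\ref{sum}) is not weighted by $n$.

\subsection{Derivation}

Eq.~(\ref{sum}) follows from (\ref{phase}) by integrating ${\cal E}=-\dot\Theta$. To prove (\ref{phase}) we start from the cone $\{\bm r/2t\in{\cal K}\}$, where the particle is found at large times. Appendix \ref{apA} shows that, in measure on this cone,
\begin{equation}
\frac1R\,\Theta(R\bm r,Rt)\to\frac{r^2}{4t},\qquad \frac1R\ln|\phi(R\bm r,Rt)|\to0 .
\label{cone}
\end{equation}
It suffices to prove (\ref{phase}) along a subsequence of any given sequence $R\to\infty$. So we may assume that (\ref{cone}) holds almost everywhere (a.e.) on the cone.

A priori the cone may be narrow. We leave it along straight lines of one fixed velocity $2\bm k$. The line $\bm r=\bm y+2\bm k\tau$, $t=\tau$, lies in the cone when $\tau$ belongs to
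\[
{\cal G}_{\bm y}=\{\tau\neq0:\ \bm k+\bm y/2\tau\in{\cal K}\}.
\]
For each $\bm y\neq0$, almost every point of ${\cal K}$ is a Lebesgue density point of ${\cal K}$ along the direction $\bm y$. By Fubini's theorem we can fix $\bm k\in{\cal K}$ that has this property for almost every $\bm y$. For these $\bm y$, the set ${\cal G}_{\bm y}$ has positive measure in every half-line.

Let $M=(2\pi)^{-d/2}\int\d^dp\,|\hat\phi|$ and define
\begin{align}
f_R(\tau)&=M^{-1}e^{-iR(\bm k\cdot\bm y+k^2\tau)}\,\phi(R\bm y+2R\bm k\tau,R\tau)\nonumber\\
&=M^{-1}\int\frac{\d^dp}{(2\pi)^{d/2}}\,\hat\phi(\bm p)\,e^{iR(\bm p-\bm k)\cdot\bm y-iR|\bm p-\bm k|^2\tau}.
\label{fR}
\end{align}
Since $|\bm p-\bm k|^2\geq0$, this function is analytic for $\Im\tau<0$, continuous up to the real axis, and bounded by $1$. For large $R$ the line misses the exceptional ball. On the real axis $f_R$ is then a real function times $e^{iRs_R}$, where
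\[
s_R(\tau)=R^{-1}\Theta(R\bm y+2R\bm k\tau,R\tau)-\bm k\cdot\bm y-k^2\tau .
\]
For almost every $\bm y$, Eq.~(\ref{cone}) says that
\begin{equation}
s_R\to\gamma/\tau,\qquad R^{-1}\ln|f_R|\to0\qquad\text{a.e. on }{\cal G}_{\bm y},
\label{hyp}
\end{equation}
with $\gamma=y^2/4$.

Appendix \ref{apB} proves that these properties force $s_R\to\gamma/\tau$ in measure on the whole real axis. The lines fill space-time, and the map $(\bm y,\tau)\mapsto(\bm r,t)$ preserves volume. Integration over $\bm y$ therefore gives (\ref{phase}).

If $\phi(\bm r,0)$ is absolutely integrable, the result holds line by line. That is, $\bm r$ may be restricted, in both the assumption and the conclusion, to any spatial line parallel to a nonzero $\bm k\in{\cal K}$. Indeed, put the origin on that line. Now ${\cal K}$ is open, and (\ref{cone}) holds on each ray separately; see the end of Appendix \ref{apA}. The argument above then applies with $\bm y\parallel\bm k$. This version also covers states whose only zeros lie on a fixed vortex axis.

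\subsection{Positivity and entanglement}

The points with $n\neq0$ are dense. For if $\phi$ vanished on an open set, the analyticity in (\ref{fR}) would make it vanish on every line of finite velocity through that set, and hence everywhere. Since ${\cal E}$ is continuous outside the ball, Eq.~(\ref{sum}) implies that
\begin{equation}
\inf_{\bm r,t}\ \rho/n=-\infty
\label{inf}
\end{equation}
for every state without distant vortices. Thus no constant shift of the energy can restore (\ref{conj}) for such a state.

If $\rho>0$ everywhere, then $\phi$ has no zeros and (\ref{inf}) applies, which is a contradiction. We conclude:

\emph{No factorized state obeying (\ref{reg}) has $\rho>0$ at all positions and times.}

The non-strict inequality (\ref{conj}) is also strongly constrained. By (\ref{inf}), a factorized state that satisfies it has an unbounded set of zeros. At any zero $(\bm r,t)$,
\[
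\rho(\bm r+\bm h,t)=-\bm h\cdot\Re[\Delta\phi^*\,\bm\nabla\phi]+o(h),
\]
so (\ref{conj}) also requires
\begin{equation}
\Re[\Delta\phi^*\,\bm\nabla\phi]=0\qquad\text{at every zero of }\phi .
\label{degenerate}
\end{equation}
For $d=1$ the left-hand side is the Jacobian of $(\Re\phi,\Im\phi)$ with respect to $(x,t)$, so all zeros must be degenerate. For $d=3$, Eq.~(\ref{degenerate}) gives $\dot\phi=0$ at all regular points of vortex lines.

Zeros of wave functions under quadratic Hamiltonians were studied by Cerf \emph{et al.}~\cite{cerf}, who relate them to non-Gaussianity. That work uses analyticity in the coordinate, obtained from an exponential moment condition. The argument above uses analyticity in time, which needs only the positivity of energy in a moving frame.

\section{Energy density beyond the non-relativistic limit}
\label{dirac}

In this section $\hbar=c=1$ unless they are written explicitly, and $E(k)=\sqrt{m^2+k^2}$. All bispinors are superpositions of positive-energy plane waves.

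\subsection{Wave-packets with nearly constant local energy}

By (\ref{varrho}), the exact analog of $\rho>0$ is $\varrho>mc^2\psi^\dagger\psi$. More than this can be achieved.

\emph{For every $E_0>mc^2$ and $\delta>0$ there is a normalizable positive-energy solution of Dirac's equation in three dimensions such that, for all $\bm r$ and $t$,}
\begin{equation}
\psi^\dagger\psi>0,\qquad |\varrho-E_0\,\psi^\dagger\psi|\leq\delta\,\psi^\dagger\psi .
\label{pin}
\end{equation}

A narrow spectrum alone does not ensure this, because interference can make $\psi$ much smaller than $({\cal H}-E_0)\psi$. We prevent that by correlating the spin with the momentum.

Let $\xi(\kappa)=(1,\kappa)^T$ for $-1\leq\kappa\leq1$. Let $S(\kappa)$ be a real $C^2$ function such that $S''$ or $-S''$ lies between $b$ and $2b$, for some $b\geq0$. Appendix \ref{apC} shows that
\begin{equation}
V[S]\equiv\int_{-1}^1\d\kappa\,\xi\, e^{iS}\neq0,\qquad
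\Big|\int_{-1}^1\d\kappa\,w\,e^{iS}\Big|\leq C\,\|w\|\,|V[S]|
\label{osc}
\end{equation}
for every $C^1$ function $w$. Here $\|w\|=\max|w|+\max|w'|$, and $C$ is an absolute constant.

Choose $k_0>0$ with $E(k_0)=E_0$. Put $k=k_0+\epsilon\kappa$ and $\eta=k/(E(k)+m)$, and superpose the spherical solutions of Dirac's equation:
\begin{equation}
\psi(\bm r,t)=\int_{-1}^1\d\kappa\,
\begin{pmatrix}j_0(kr)\,\xi(\kappa)\\ i\eta\, j_1(kr)\,\sigma_r\,\xi(\kappa)\end{pmatrix}e^{-iE(k)t}.
\label{shell}
\end{equation}
Here $j_0$, $j_1$ are spherical Bessel functions and $\sigma_r=\bm\sigma\cdot\bm r/r$. The momentum amplitude is bounded and supported in a shell, so $\psi$ is normalizable. The unitary factor $i\sigma_r$ does not affect norms, and we drop it.

For $r\geq1/k_0$ write
\begin{equation}
r\begin{pmatrix}j_0(kr)\\ \eta\, j_1(kr)\end{pmatrix}=\sum_\pm u_\pm(k,r)\,e^{\pm ikr},\qquad
u_\pm=\frac1{2k}\begin{pmatrix}\mp i\\ -\eta\,(1\pm \frac{i}{kr})\end{pmatrix}.
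\end{equation}
The vectors $u_\pm$ and their $k$-derivatives are bounded uniformly in $r$, and $\det(u_+,u_-)=i\eta/2k^2$ does not depend on $r$. The phases $S_\pm=\pm kr-E(k)t$ have $S_\pm''=-\epsilon^2E''(k)\,t$. Since $E''>0$, they meet the condition for (\ref{osc}) at all $r$ and $t$ once $\epsilon$ is small.

Let $V_\pm=V[S_\pm]$ and $v=|V_+|+|V_-|>0$. Apply (\ref{osc}) to the components of $[u_\pm(k,r)-u_\pm(k_0,r)]\otimes\xi$ and of $[E(k)-E_0]\,u_\pm(k,r)\otimes\xi$. Their norms are ${\cal O}(\epsilon)$. Hence, uniformly in $r$ and $t$,
\begin{equation}
r\psi=\sum_\pm u_\pm(k_0,r)\otimes V_\pm+{\cal O}(\epsilon v),\qquad
r({\cal H}-E_0)\psi={\cal O}(\epsilon v).
\label{twoest}
\end{equation}
The matrix $(u_+,u_-)$ has a uniformly bounded inverse, so the norm of the sum in (\ref{twoest}) is at least a positive constant times $v$. For small $\epsilon$ it follows that $\psi\neq0$ and $|({\cal H}-E_0)\psi|\leq C'\epsilon|\psi|$, where $C'$ depends only on $k_0$ and $m$.

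For $r\leq1/k_0$ the same argument works with the single phase $S=-E(k)t$ and the single vector $u=(j_0(kr),\eta j_1(kr))^T$, since $|u(k_0,r)|\geq j_0(1)>0$. Thus (\ref{pin}) holds for small enough $\epsilon$.

The same construction shows that, for the Schroedinger equation in one dimension, arbitrarily weak entanglement suffices for strict positivity. In the units of section \ref{factor}, take
\[
\phi(x,t)=\int_{-1}^1\d\kappa\,(1,\zeta\kappa)^T e^{ikx-ik^2t},\qquad 0<\zeta\leq1 .
\]
Its spin density matrix is ${\rm diag}(3,\zeta^2)/(3+\zeta^2)$. We have $|\phi|\geq\zeta|V|>0$, and (\ref{osc}) gives $|(H-k_0^2)\phi|={\cal O}(\epsilon|V|)$. So for every $\zeta>0$, a small enough $\epsilon$ gives $\rho>0$ everywhere. For $\zeta=0$ this is excluded by section \ref{factor}.

\subsection{The minimum of the total energy density}

Consider normalized positive-energy states with momenta $|\bm p|\leq P$, and define
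\begin{equation}
M_l^\pm=\int_{|\bm p|\leq P}\frac{\d^3p}{(2\pi)^3}\;\frac{E(p)\pm m}{2E(p)}\;E(p)^l .
\end{equation}

\emph{The minimum of $\varrho(\bm r,t)$ over these states is}
\begin{equation}
\varrho_{\min}=-\frac12\Big(\sqrt{M_0^+M_2^+}-M_1^+\Big),
\label{min}
\end{equation}
\emph{which is negative for every $P>0$.}

We use the rank-two diagonalization that Halliwell \emph{et al.}~\cite{hall} applied to the regularized probability current. By translation invariance take $\bm r=0$ and $t=0$. The four components of $\psi(0)$ are $\langle e_s|\psi\rangle$, where $e_s(\bm p)$ is the $s$-th column of $(2\pi)^{-3/2}\Pi(\bm p)$ for $|\bm p|\leq P$, and
\[
\Pi(\bm p)=\frac12\Big[1+\frac{m\beta+\bm\alpha\cdot\bm p}{E(p)}\Big]
\]
is the positive-energy projector. Hence $\varrho$ is the mean value of the operator
\begin{equation}
\frac12\sum_{s=1}^4\Big(|e_s\rangle\langle{\cal H}e_s|+|{\cal H}e_s\rangle\langle e_s|\Big).
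\label{op}
\end{equation}
The term $\bm\alpha\cdot\bm p$ integrates to zero, so $\langle e_s|{\cal H}^l|e_{s'}\rangle=\delta_{ss'}M_l^\pm$, with the upper sign for $s=1,2$. The four planes spanned by $e_s$ and ${\cal H}e_s$ are therefore orthogonal.

In each plane the eigenvalues of (\ref{op}) are $\frac12(M_1+\sqrt{M_0M_2})$ and $\frac12(M_1-\sqrt{M_0M_2})$. The second is negative by the Cauchy-Schwarz inequality, since $E(p)$ is not constant. To compare the planes, note that $N_l=M_l^+-M_l^-$ are also moments of a positive weight. Hence
\[
\sqrt{M_0^+M_2^+}\geq\sqrt{M_0^-M_2^-}+\sqrt{N_0N_2}\geq\sqrt{M_0^-M_2^-}+N_1 .
\]
So the lowest eigenvalue comes from the upper components, which proves (\ref{min}). A minimizing state is $(\sqrt{M_2^+/M_0^+}-{\cal H})\,e_1$.

For $P\ll m$ we have $M_0^+\simeq P^3/6\pi^2$ and $\varrho_{\min}\simeq-M_0^+\,{\rm Var}(E)/4m$. Here ${\rm Var}(E)\simeq3P^4/175m^2$ is the variance of $p^2/2m$ over the ball. In ordinary units,
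\begin{equation}
\varrho_{\min}=-\frac{P^7}{1400\,\pi^2\hbar^3m^3c^2}\Big[1+{\cal O}\Big(\frac{P^2}{m^2c^2}\Big)\Big].
\label{minNR}
\end{equation}
In this limit the minimizer has $\hat\phi\propto\frac35P^2-p^2$ for $p\leq P$, so that $\phi(0)=0$ and $\bm\nabla\phi(0)=0$. This is the case left open in Ref.~\cite{sa}. For bounded momenta, the positivity of $\varrho$ argued there thus holds uniformly, at zeros of any order, up to terms ${\cal O}(c^{-2})$. At that order it fails.

\section{Summary}

Negativity of the energy density selected by Dirac's equation is not forced by normalizability. The spinor (\ref{example}) avoids it in the non-relativistic theory, and the wave-packets (\ref{shell}) avoid it at finite $c$. Conversely, the rest energy does not guarantee a positive total density, whose exact minimum is (\ref{min}).

For non-relativistic pure states obeying (\ref{reg}), strict positivity requires entanglement between spin and coordinate. Factorized states without distant vortices obey the sum rule (\ref{sum}), and their local energy per particle has no lower bound.

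One case is not settled here. A factorized state might satisfy the non-strict inequality (\ref{conj}) by having an unbounded set of zeros, all obeying (\ref{degenerate}). We have neither an example of such a state nor a proof that none exists.

\appendix

\section{The phase inside the cone}
\label{apA}

Here we prove (\ref{cone}). By time reversal it suffices to treat $t\geq t_0$, where $t_0>0$ lies beyond the exceptional ball. Put $\bm q=\bm r/2t$. The free propagator gives, for every $u\in L^2$ \cite{rs},
\begin{equation}
(2it)^{d/2}e^{-itq^2}(e^{it\Delta}u)(2t\bm q)={\cal F}\big[e^{ir^2/4t}u\big](\bm q)\to\hat u(\bm q)
\label{far}
\end{equation}
in $L^2$ as $t\to\infty$. Here ${\cal F}$ is the unitary Fourier transform.

Denote the left-hand side by $A_t$, $\bm B_t$ and $C_t$ when $u$ is the initial value of $\phi$, $-i\bm\nabla\phi$ and $-\Delta\phi$, respectively. By (\ref{reg}) these tend in $L^2$ to $\hat\phi$, $\bm q\hat\phi$ and $q^2\hat\phi$. Also $n\,\d^dr=|A_t|^2\d^dq$. The convergence of $A_t$ gives the second relation in (\ref{cone}).

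Eq.~(\ref{far}) fixes the phase only modulo $\pi$. To control its accumulated value we follow the probability flow. Take a smooth, real, compactly supported $a(\bm q)$, and put
\[
Y=\Theta-t\,a(\bm q),\qquad D=\partial_t+2\bm\nabla\Theta\cdot\bm\nabla .
\]
Since $D\bm q=(\bm\nabla\Theta-\bm q)/t$, Eq.~(\ref{madelung}) gives
\begin{equation}
|A_t|^2DY=-\Re[A_t^*C_t]+\frac{2\,|\Re[A_t^*\bm B_t]|^2}{|A_t|^2}-a|A_t|^2-\partial_{\bm q}a\cdot\big(\Re[A_t^*\bm B_t]-\bm q|A_t|^2\big).
\end{equation}
The second term is taken to be zero where $A_t=0$. It is bounded by $2|\bm B_t|^2$ and converges in measure to $2q^2|\hat\phi|^2$, so it converges in $L^1$. The other terms converge in $L^1$ directly. Hence
\begin{equation}
\int\d^dr\,n\,|DY|\to\varepsilon_a\equiv\int\d^dq\,|\hat\phi|^2\,|q^2-a(\bm q)|,
\label{DY}
\end{equation}
and the left-hand side is bounded for $t\geq t_0$.

Let $G(x)=x^2/(1+x^2)$, so that $0\leq G\leq1$ and $|G'|\leq1$. For fixed $T$, the continuity equation gives
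\[
\partial_t[nG(Y/T)]+\bm\nabla\cdot[\bm j\,G(Y/T)]=T^{-1}G'(Y/T)\,n\,DY .
\]
The $L^1$ norm of $\bm j$ is bounded in time, so the divergence integrates to zero. Therefore
\[
\int\d^dr\,nG(Y/T)\Big|_{t=T}\leq\int\d^dr\,nG(Y/T)\Big|_{t=t_0}+\frac1T\int_{t_0}^T\d t\int\d^dr\,n|DY| .
\]
As $T\to\infty$, the first term on the right vanishes by dominated convergence, and the second tends to $\varepsilon_a$ by (\ref{DY}). Using $A_T\to\hat\phi$ and $|G'|\leq1$ we obtain
\begin{equation}
\limsup_{T\to\infty}\int\d^dq\,|\hat\phi|^2\,G\Big(\frac{\Theta(2T\bm q,T)}{T}-q^2\Big)\leq2\varepsilon_a .
\end{equation}
The choice of $a$ makes $\varepsilon_a$ arbitrarily small. So $\Theta(2T\bm q,T)/T\to q^2$ in measure on ${\cal K}$. Setting $T=Rt$ gives the first relation in (\ref{cone}) at each fixed $t$, and hence jointly in $(\bm r,t)$.

If $\phi(\bm r,0)$ is absolutely integrable, then $\hat\phi$ is continuous and $A_t\to\hat\phi$ uniformly. For each $\bm q\in{\cal K}$, the continuous function $\Theta(2t\bm q,t)-tq^2$ then converges modulo $\pi$, and therefore converges. This gives (\ref{cone}) on each ray separately.

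\section{Extension of the phase along a line}
\label{apB}

Let $\gamma>0$, and let ${\cal G}\subset\mathbb R$ have positive measure in every half-line. For a sequence $R\to\infty$, let $f_R$ be analytic in $\Im z<0$, continuous up to the real axis and bounded by $1$. Suppose that $f_Re^{-iRs_R}$ is real on the axis, with real $s_R\in C^1$, and that (\ref{hyp}) holds a.e. on ${\cal G}$. We prove that $s_R\to\gamma/\tau$ in measure on $\mathbb R$. We may again pass to subsequences.

\subsection{Standard facts}

Let ${\cal N}$ be the class of functions $\Phi$ that are analytic in $\Im z<0$ and have $\Im\Phi\geq0$. They have boundary values a.e. We use the following facts \cite{garnett}.

(i) Each $\Phi\in{\cal N}$ has a unique representation
\begin{equation}
\Phi(z)=\beta_0-\alpha z+\int\mu(\d u)\Big[\frac1{z-u}+\frac u{1+u^2}\Big]
\label{herglotz}
\end{equation}
with real $\beta_0$, $\alpha\geq0$ and a positive measure $\mu$. A sequence bounded at $z=-i$ has a subsequence that converges in the half-plane. Such convergence implies weak convergence of the finite measures $\mu/(1+u^2)+\alpha\delta_\infty$ on $\mathbb R\cup\{\infty\}$.

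(ii) Kolmogorov's inequality: the set $\{\tau:|\Phi(\tau)|>L\}$ has measure at most $C|\Phi(-i)|/L$ with respect to $\d\tau/(1+\tau^2)$.

(iii) If $\Phi_n\to\Phi$ in the half-plane and the boundary values converge a.e. on some set, then their limit is a.e. the boundary value of $\Phi$. This holds because the functions $1/(\Phi_n+i)$ are bounded by $1$ and converge weak-$*$ on the axis.

(iv) A ratio of bounded analytic functions is determined by its boundary values on any set of positive measure.

(v) A nonzero bounded analytic function is the product of an inner and an outer factor. If it continues analytically across an interval of the axis, so do both factors. The argument of the inner factor is non-increasing on that interval.

\subsection{Derivation}

\emph{The monotone part of the phase.} For large $R$ we have $f_R\not\equiv0$. Write $f_R=I_R\,e^{iR\Phi_R}$, where $I_R$ is inner and the second factor is outer. Then $\Phi_R\in{\cal N}$, with $\Im\Phi_R=-R^{-1}\ln|f_R|$ on the axis. We normalize by $\Re\Phi_R(-i)=0$. We claim that
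\[
b_R(\tau)=\Re\Phi_R(\tau)-s_R(\tau)
\]
is non-decreasing.

Take a bounded open interval $J$. The Cauchy integral of a compactly supported $C^1$ extension of $Rs_R|_J$ gives a bounded analytic function $W$, continuous up to the axis, with $\Re W=Rs_R$ on $J$. Then $f_Re^{-iW}$ is real on $J$ and continues across $J$ by reflection. By (v), so do its inner factor $I_R$ and its outer factor $e^{i(R\Phi_R-W)}$. The argument of the latter is $Rb_R$. Between the isolated zeros of $f_Re^{-iW}$, we have $Rb_R=-\arg I_R+{\rm const}$, which is non-decreasing. At a zero of order $l$, $Rb_R$ jumps upward by $\pi l$. This proves the claim.

\emph{Passing to the limit.} Put $\lambda_R=1+\Im\Phi_R(-i)$. Along a subsequence,
\begin{equation}
1/\lambda_R\to\nu\in[0,1],\qquad \Phi_R/\lambda_R\to\Psi\in{\cal N},\qquad \Psi(-i)=i(1-\nu).
\label{norm}
\end{equation}
The sequence $b_R(\tau_0)/\lambda_R$ is bounded for each $\tau_0$. Indeed, if a subsequence tended to $+\infty$, then $\Re\Phi_R/\lambda_R$ would tend to $+\infty$ a.e. on ${\cal G}\cap(\tau_0,\infty)$, contrary to (ii). The case $-\infty$ is symmetric.

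By Helly's selection theorem we may assume that $b_R/\lambda_R$ converges pointwise to a finite non-decreasing function $b$. Then (\ref{hyp}) and (iii) give
\begin{equation}
\Psi(\tau)=b(\tau)+\nu\gamma/\tau\qquad\text{a.e. on }{\cal G}.
\label{bdry}
\end{equation}

\emph{Identifying the limit.} Almost every $\tau_0\in{\cal G}$ is a density point of ${\cal G}$ at which $b$ is differentiable and (\ref{bdry}) holds. For such $\tau_0$, the functions
\[
\Psi_\epsilon(z)=[\Psi(\tau_0+\epsilon z)-\Psi(\tau_0)]/\epsilon
\]
belong to ${\cal N}$. As $\epsilon\to0^+$, their boundary values converge in measure to $\sigma\tau$, where $\sigma=b'(\tau_0)-\nu\gamma/\tau_0^2$.

By the Poisson formula, $1/(\Psi_\epsilon+i)$ converges in the half-plane to a bounded analytic function with boundary values $1/(\sigma\tau+i)$. By (iv) this function is $1/(\sigma z+i)$. Thus $\Psi_\epsilon(-i)\to-i\sigma$. Take the imaginary part, and use (\ref{herglotz}) for $\Psi$ together with $b'\geq0$:
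\begin{equation}
\alpha+\int\frac{\mu(\d u)}{(\tau_0-u)^2}=-\sigma\leq\frac{\nu\gamma}{\tau_0^2}.
\label{key}
\end{equation}
Now let $\tau_0\to\infty$ through such points. This gives $\alpha=0$ and, by Fatou's lemma, $\mu(\mathbb R)\leq\nu\gamma$. Hence $\Psi(z)=\beta_1+\int\mu(\d u)/(z-u)$ with real $\beta_1$. The Cauchy-Schwarz inequality and (\ref{key}) yield
\[
|\Psi(\tau_0)-\beta_1|\leq\nu\gamma/|\tau_0| .
\]
By (\ref{bdry}), the monotone function $b$ therefore tends to $\beta_1$ at both $+\infty$ and $-\infty$. So it is constant, and (iv) gives $\Psi(z)=\beta_1+\nu\gamma/z$. Comparison with (\ref{norm}) shows that $\beta_1=0$ and $\nu=1/(1+\gamma)>0$. Thus $b_R\to0$ on the axis, and $\Phi_R\to\gamma/z$ in the half-plane.

\emph{Returning to the axis.} The functions $\Phi_R$ have $\alpha=\beta_0=0$ in (\ref{herglotz}). By (i), their measures satisfy $\mu_R/(1+u^2)\to\gamma\delta_0$ weakly on $\mathbb R\cup\{\infty\}$. Fix $\epsilon>0$ and split $\mu_R$ at $|u|=\epsilon$. The contribution of $|u|\leq\epsilon$ to $\Phi_R(\tau)$ tends to $\gamma/\tau$ for each $|\tau|>\epsilon$. The contribution of $|u|>\epsilon$ tends to zero at $z=-i$, and hence in measure on the axis, by (ii). Since $\epsilon$ is arbitrary, $s_R=\Re\Phi_R-b_R\to\gamma/\tau$ in measure.

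\section{An inequality for oscillatory integrals}
\label{apC}

Here we prove (\ref{osc}). By complex conjugation we may assume $b\leq S''\leq2b$. Let $\kappa_*$ be a minimum point of $S$ on $[-1,1]$, chosen to be an endpoint if $b=0$. Put
\[
\theta=S-S(\kappa_*)\geq0,\qquad \alpha=|S'(\kappa_*)|,\qquad \Lambda=1+\alpha+\sqrt b .
\]
Then $S'$ is monotone, $|S'|\geq\alpha$ and $S''\geq b$. Under these conditions van der Corput's lemma \cite{stein} bounds $|\int\d\kappa\, we^{iS}|$ by both $C\|w\|/\alpha$ and $C\|w\|/\sqrt b$. With the trivial bound $2\|w\|$, this gives $|\int\d\kappa\, we^{iS}|\leq C\|w\|/\Lambda$ for a larger absolute constant $C$. It remains to show that $|V|\geq c_1/\Lambda$ with an absolute constant $c_1>0$.

If $\max\theta\leq1$, then $|V|\geq\int\d\kappa\cos\theta>1$ and we are done. So assume $\max\theta>1$.

On either side of $\kappa_*$, regard $\theta$ as a function of $u=|\kappa-\kappa_*|$; primes now refer to $u$. Then $\theta'(0)=\alpha$ and $b\leq\theta''\leq2b$, so that
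\begin{equation}
\alpha^2+2b\theta\leq\theta'^2\leq\alpha^2+4b\theta .
\label{speed}
\end{equation}
Choose the weight $a=1$ if $\kappa_*$ is an interior point, and $a=2-u=1\pm\kappa$ if $\kappa_*=\pm1$. In both cases
\[
\sqrt2\,|V|\geq\int_{-1}^1\d\kappa\,a\sin\theta .
\]

Consider one side of $\kappa_*$, on which $\theta$ runs from $0$ to $\theta_1$. Regard $g=a/\theta'$ as a function of $\theta$. Integration by parts gives
\begin{equation}
\int\d u\,a\sin\theta=g(\theta_1)(1-\cos\theta_1)+\int_0^{\theta_1}\d\theta\,(1-\cos\theta)\Big(-\frac{\d g}{\d\theta}\Big).
\label{parts}
\end{equation}
There is no boundary term at $\theta=0$, because $g={\cal O}(\theta^{-1/2})$ by (\ref{speed}). Moreover,
\[
h\leq-\frac{\d g}{\d\theta}\leq2h,\qquad h=\frac{|a'|}{\theta'^2}+\frac{ab}{\theta'^3},
\]
and $h$ is non-negative and non-increasing. So each side contributes a non-negative amount.

Take a side with $\theta_1>1$. There is an absolute constant $c_0>0$ such that $\int_{1/8}^x\d\theta\,(1-\cos\theta)\geq c_0(x-\frac18)$ for all $x\geq\frac18$. Since $h$ is non-increasing, (\ref{parts}) is at least
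\[
c_0\int_{1/8}^{\theta_1}\d\theta\,h\geq\frac{c_0}2\,\big[g(\tfrac18)-g(\theta_1)\big].
\]

If $\kappa_*$ is interior, then $\alpha=0$ and $b>0$. Eq.~(\ref{speed}) gives $g(\frac18)\geq2/\sqrt{2b}$ and $g(\theta_1)\leq1/\sqrt{2b}$. The bracket is then at least $1/(\sqrt2\,\Lambda)$.

If $\kappa_*$ is an endpoint, then $g(\theta_1)=0$. At $u=1$ we have
\[
\theta\geq\alpha+\frac b2\geq\frac{2\alpha+4b}{8}\geq\frac{\theta_1}8>\frac18 .
\]
Hence $a>1$ at $\theta=\frac18$, and (\ref{speed}) gives $g(\frac18)\geq(\alpha^2+b/2)^{-1/2}\geq1/\Lambda$.

In both cases $|V|\geq c_0/(4\Lambda)$, which completes the proof of (\ref{osc}).

\end{document}
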